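\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathsf Z}
\newcommand{\XX}{\mathsf X}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Recursive Utility and Uniqueness]{Recursive Utility and the Uniqueness of Stationary Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under expected utility, an elasticity of intertemporal substitution (EIS) of at least one makes the stationary equilibrium of the Aiyagari model unique. We show that no other Epstein--Zin specification has this property. With unit EIS, equilibrium is unique for every income process and capital share if and only if relative risk aversion differs from one by at most the rate of time preference. With an EIS above one and any preference for early resolution of uncertainty, there is no such margin: at every discount factor, equilibria can be placed in any finite family of interest rate intervals. Under late resolution, uniqueness holds when the inverse EIS exceeds risk aversion by at most the rate of time preference, and it fails for discount factors near one.
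\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Policy experiments in the model of \citet{aiyagari} compare one stationary equilibrium with another, and they are unambiguous only if that equilibrium is unique. The standard sufficient condition restricts preferences. \citet{light} proves uniqueness when relative risk aversion is constant and at most one. \citet{ahllm} prove it in continuous time when the elasticity of intertemporal substitution (EIS) is at least one. The usual explanation is that the substitution effect of a higher interest rate then outweighs its income effect, so that the supply of capital slopes upward.

Under expected utility these two restrictions coincide. They come apart under the recursion of \citet{ez},
\begin{equation*}
V_t=\Big[(1-\beta)\,c_t^{1-1/\psi}
+\beta\big(\EE_tV_{t+1}^{1-\gamma}\big)^{\frac{1-1/\psi}{1-\gamma}}\Big]^{\frac1{1-1/\psi}},
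\end{equation*}
where $\psi$ is the EIS and $\gamma$ is relative risk aversion. Households prefer early resolution of uncertainty when $\gamma>1/\psi$ and late resolution when $\gamma<1/\psi$. Leading applications combine $\psi\ge1$ with high risk aversion \citep{tallarini,by}. The usual explanation suggests that $\psi\ge1$ still delivers uniqueness, or at least that $\psi\ge1$ and $\gamma\le1$ together do. We know of no uniqueness theorem and no proof of multiplicity for these preferences. We show that both suggestions are false: among preferences with $\psi\ge1$, uniqueness holds in all economies if and only if $\gamma=1/\psi$.

Our setting is the discrete-time economy with Cobb--Douglas production, finite-state Markov income and no borrowing. Let $\tau:=1/\beta-1$ be the rate of time preference.

Our first contribution is a uniqueness theorem beyond expected utility. Suppose that $\gamma\le1/\psi\le1$ or $\psi=1$, and that $|\gamma-1/\psi|\le\tau$. Then the wealth that a household carries forward is nondecreasing in the interest rate, and there is exactly one equilibrium. No ordering of the income states is needed.

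Our second contribution shows how little room there is to go further. For $\psi=1$ the bound is exact: multiple equilibria occur whenever $|\gamma-1|>\tau$. For $\psi>1$, every preference for early resolution permits arbitrarily many equilibria, at every discount factor and near any prescribed interest rates. For $\psi>1$ and late resolution, multiplicity occurs once $\beta$ is close to one.

The mechanism is absent under expected utility. The Euler equation weights each future state by its continuation value raised to the power $1/\psi-\gamma$. A higher interest rate raises continuation values most in those states from which the household will go on to save for a long time. It can thereby lower the weight on the states that motivate saving today. This effect grows with the duration of future saving, whereas the direct reward to saving accrues over one period.

\subsection*{Related literature}

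\citet{tw} survey uniqueness in Bewley models, and \citet{hofer} gives a further treatment of the continuous-time case with $\gamma\le1$. Multiplicity is found numerically by \citet{acikgoz} and \citet{wy}, and analytically by \citet{toda} for exponential utility without a borrowing limit. \citet{walsh} gives the first proof for the Aiyagari model, constructing three equilibria under expected utility with $\gamma=3$. The EIS is thus $1/3$ in his example. He conjectures that, in the expected-utility model, multiplicity requires a negative net return. Our economies have $\psi\ge1$, and under early resolution they can have any number of equilibria with positive net returns.

For recursive preferences, \citet{atlate,atearly} establish existence in continuous time. \citet{msw} establish existence in discrete time for risk-sensitive preferences, which include the case $\psi=1\le\gamma$, and compare extremal equilibrium rates without assuming uniqueness. They show that uneven changes in continuation values can reverse the response of saving to risk sensitivity, and they transfer such reversals to equilibrium through zero-saving thresholds and a small capital share. We use the latter device, and our existence step adapts their limiting argument at $\beta R=1$.

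On the household side, \citet{fst} sign consumption responses by the EIS together with an elasticity of the marginal value of wealth. Our uniqueness proof follows \citet{light} in carrying a curvature bound through value iteration. The new step is a bound on the response of the Euler weights to the interest rate. Our lottery construction exploits the non-monotonicity of Epstein--Zin preferences studied by \citet{bkl}.

\subsection*{Organization}
Section~\ref{s:examples} gives two informal examples. Section~\ref{s:household} treats the household. Section~\ref{s:GE} states the uniqueness theorem and Section~\ref{s:mult} the multiplicity theorems. All proofs are in the appendices.

\section{Two Motivating Examples}\label{s:examples}

The calculations in this section explain the form of the results. The proofs do not rely on them.

\subsection{Unit Elasticity: The Source of the Threshold}
Let $\psi=1$ and let $R$ be the gross return. A household with wealth $x$ and no future income consumes $(1-\beta)x$, and its value is proportional to $R^{1/\tau}x$. Now consider an employed household that carries $x$ into the next period against a rare and permanent loss of income. If we hold fixed its current consumption and its certainty equivalent, the Euler equation reads
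\begin{equation*}
R\,\big(R^{1/\tau}x\big)^{1-\gamma}x^{-1}=\text{constant},
\qquad\text{so that}\qquad
x^\gamma\propto R^{\,1-(\gamma-1)/\tau}.
\end{equation*}
A higher return rewards saving, but it also makes the loss of income less severe. The second force prevails exactly when $\gamma-1>\tau$.

\subsection{Elasticity above One: Why the Threshold Disappears}
In the first example, the elasticity of value with respect to $R$ is $1/\tau$. Now let $\psi=2$ and $\gamma=1$. A household has one unit of wealth and no income for $N$ periods. A fair coin then gives it a permanent income of either zero or $Y$. As $Y\to\infty$, the household consumes almost nothing before the toss, and its value is approximately proportional to $(R^NY)^{1/2}$. The elasticity is about $N/2$, whatever the discount factor. Hence the Euler weight on a state with such prospects can fall arbitrarily fast as $R$ rises.

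\section{The Household Problem with Recursive Utility}\label{s:household}

\subsection{Preferences and Income}
Throughout, $\beta\in(0,1)$, $\gamma>0$, $\psi\ge1$, and
\begin{equation*}
\rho:=1-1/\psi\in[0,1),\qquad \theta:=1-\gamma<1,\qquad \tau:=1/\beta-1 .
\end{equation*}
Early resolution is thus the case $\theta<\rho$. An \emph{income process} $(\ZZ,Q,y)$ consists of a finite set $\ZZ$, a transition matrix $Q$ and a function $y:\ZZ\to(0,\infty)$. It is \emph{regular} if all entries of $Q$ are positive and $y$ is not constant. We write $\hat z$ for the next state and $\EE_z$ for expectation under $Q(z,\cdot)$. Let $u(c):=c^\rho$ if $\rho>0$ and $u(c):=\log c$ if $\rho=0$. Set
\begin{equation*}
W(c,h):=u^{-1}\big((1-\beta)u(c)+\beta u(h)\big)
\quad\text{and}\quad
M_zf:=\big(\EE_zf(\hat z)^\theta\big)^{1/\theta},
\end{equation*}
with the geometric mean when $\theta=0$. Both maps are nondecreasing, concave, homogeneous of degree one, and bounded above by the corresponding arithmetic means. At unit wage, a household with cash $a>0$ solves
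\begin{equation}\label{eq:bellman}
V(a,z)=(TV)(a,z):=\max_{0\le s\le a}W\big(a-s,\;M_zV(Rs+y(\hat z),\hat z)\big).
\end{equation}

\subsection{Optimality Results}
Fix any bounds $0<y_-\le\min y$ and $y_+\ge\max y$. For $0<R\le1/\beta$, define $\sigma:=\beta^\psi R^{\psi-1}\le\beta$ and
\begin{equation*}
b(R):=\begin{cases}(1-\beta)^{1/\rho}(1-\sigma)^{1-1/\rho},&\rho>0,\\ (1-\beta)(\beta R)^{1/\tau},&\rho=0.\end{cases}
\end{equation*}
This is the utility of the plan $c_t=(1-\sigma)(\beta R)^{\psi t}$, which unit wealth can finance without income. Given a value function $V$ and a consumption policy $c$, put
\begin{equation}\label{eq:HmG}
\begin{gathered}
H(x,z):=M_zV(x+y(\hat z),\hat z),\qquad m:=V^{\theta-\rho}c^{\rho-1},\\
G(x,z):=H(x,z)^{\rho-\theta}\,\EE_z\,m(x+y(\hat z),\hat z).
\end{gathered}
\end{equation}

\begin{proposition}[Value function and Euler equation]\label{pr:opt}
For every income process and every $R\in(0,1/\beta]$:
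\begin{enumerate}
\item Equation \eqref{eq:bellman} has exactly one solution with $y_-\le V\le(1-\beta)a+\beta y_+$ for $a\ge y_-$, and it does not depend on the choice of $y_\pm$. It is concave in $a$ and nondecreasing in $R$. Optimal saving $s$ and consumption $c=a-s>0$ are unique and nondecreasing in $a$. Both $V$ and $c$ are continuous in $(a,R,Q)$ and homogeneous of degree one in $(a,y)$.
\item We have $V\ge b(R)a$ and $\partial_aV=(1-\beta)(c/V)^{\rho-1}\ge b(R)$. The function $G$ is nonincreasing in $x$, and for $s_0\in[0,a)$,
\begin{equation}\label{eq:euler}
s(a,z)>s_0\iff (a-s_0)^{\rho-1}<\beta R\,G(Rs_0,z).
\end{equation}
In particular, $c^{\rho-1}\ge\beta RG(Rs,z)$, with equality if $s>0$.
\item Let $V_\epsilon$ and $c_\epsilon$ correspond to the constant income $\epsilon$. As $\epsilon\downarrow0$, $V_\epsilon(a)\downarrow b(R)a$ and $c_\epsilon(a)\to(1-\sigma)a$.
\end{enumerate}
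\end{proposition}

The function $G$ is expected future marginal utility, with each state weighted by $(V/H)^{\theta-\rho}$. Under expected utility all weights equal one.

\subsection{Stationary Distributions}
Cash evolves according to $a_{t+1}=Rs(a_t,z_t)+y(z_{t+1})$.

\begin{proposition}[Stability]\label{pr:stab}
Let $I\subset(0,1/\beta)$ be a compact interval.
\begin{enumerate}
\item There is an $\bar a$, independent of $Q$ and of $R\in I$, such that $\XX:=[y_-,\bar a]\times\ZZ$ is invariant and is reached in finite time from every state.
\item Let $Q$ have positive entries. Suppose that, for each $R\in I$, some finite sequence of shocks leads from every state in $\XX$ to zero saving. Then the stationary distribution $\mu_R$ is unique, it attracts every initial state in total variation, and $S(R):=\int s\,\mathrm d\mu_R$ is continuous on $I$.
\end{enumerate}
\end{proposition}

We verify the hypothesis of claim~(2) wherever we use it.

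\section{General Equilibrium}\label{s:GE}

\subsection{Production and Market Clearing}
There is a unit mass of households with a regular income process. At wage $w$, labor income is $wy(z)$. Aggregate labor $L$ is the stationary mean of $y$. A competitive firm produces $K^\alpha L^{1-\alpha}$, where $\alpha\in(0,1)$, and capital depreciates at rate $\delta\in(0,1)$.

\begin{definition}
A \emph{stationary equilibrium} consists of a return $R\in(1-\delta,1/\beta)$, a wage $w$ and a stationary distribution of the household problem at these prices, such that the firm demands $L$ units of labor and a capital stock equal to aggregate saving.
\end{definition}

The firm's first-order conditions determine $w$ from $R$ and give $(R-1+\delta)K=\alpha wL/(1-\alpha)$. By homogeneity, aggregate saving is $wS(R)$. When the stationary distribution is unique, equilibrium therefore reduces to
\begin{equation}\label{eq:clear}
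\Psi(R):=(R-1+\delta)\,S(R)/L=\alpha/(1-\alpha).
\end{equation}

\subsection{Uniqueness}

\begin{assumption}[Near expected utility]\label{a:near}
We have $|\gamma-1/\psi|\le\tau$, and either $\gamma\le1/\psi$ or $\psi=1$.
\end{assumption}

\begin{theorem}[Monotone wealth and unique equilibrium]\label{t:unique}
If Assumption~\ref{a:near} holds, then for every regular income process:
\begin{enumerate}
\item $R\,s(a,z;R)$ is nondecreasing in $R\in(0,1/\beta)$ at every $(a,z)$.
\item The stationary distribution is unique at each $R\in(0,1/\beta)$, and $RS(R)$ is continuous and nondecreasing.
\item For all $\alpha,\delta\in(0,1)$, there is exactly one stationary equilibrium.
\end{enumerate}
\end{theorem}

The case $\gamma=1/\psi$ is the theorem of \citet{light} for Cobb--Douglas technology. Away from that case, the proof shows that the elasticity of $V$ with respect to $R$ is at most $1/\tau$. The weights in $G$ then have elasticity at most $|\gamma-1/\psi|/\tau\le1$, which the direct reward to saving offsets. The comparison concerns $Rs$ rather than $s$. This suffices because $(R-1+\delta)/R$ is increasing.

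\section{Multiplicity}\label{s:mult}

\subsection{From Careers to Stationary Economies}
A \emph{career} is an income process with a designated initial state $o$, in which every state is either absorbing or never revisited. Its \emph{lifetime saving} is
\begin{equation*}
\Phi(R):=\EE\sum_{t\ge0}s(a_t,z_t),\qquad (a_0,z_0)=(y(o),o).
\end{equation*}
Appendix~\ref{s:pf_embed} shows that $\Phi$ is finite and continuous on $(0,1/\beta)$.

\begin{proposition}[Embedding]\label{pr:embed}
Let $\Phi$ be a positive linear combination of the lifetime saving functions of finitely many careers. Let $I\subset(1-\delta,1/\beta)$ be a compact interval and let $k,\epsilon>0$. There are a regular income process and a capital share for which the equilibrium rates in $I$ are the zeros of a continuous function that is within $\epsilon$ of $(R-1+\delta)\Phi(R)-k$ on $I$.
\end{proposition}

In this economy households occasionally start a new career. It remains to design careers whose lifetime saving rises and falls.

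\subsection{Early Resolution}

\begin{theorem}[Equilibria in prescribed intervals]\label{t:early}
Let $\psi>1$ and $\gamma>1/\psi$, and fix any $\beta,\delta\in(0,1)$. Let $J_1,\dots,J_n$ be disjoint nonempty open intervals contained in a compact interval $I\subset(1-\delta,1/\beta)$. There are a regular income process and a capital share such that each $J_i$ contains at least two equilibrium rates, and $I\setminus\bigcup_iJ_i$ contains none.
\end{theorem}

The theorem covers the values $\gamma=10$ and $\psi=1.5$ of \citet{by}. It also covers preferences with $\gamma<1<\psi$ that are arbitrarily close to those in Light's theorem. The intervals can be taken above $R=1$.

\subsection{Unit Elasticity}

\begin{theorem}[Sharp threshold]\label{t:unit}
Let $\psi=1$ and fix $\beta,\delta\in(0,1)$. Equilibrium is unique for every regular income process and capital share if and only if $|\gamma-1|\le\tau$. Otherwise, some such economy has at least three equilibria, two of them with $R>1$.
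\end{theorem}

At $\beta=0.96$, for example, uniqueness is guaranteed precisely when $23/24\le\gamma\le25/24$.

\subsection{Late Resolution}

\begin{theorem}[Multiplicity with patient households]\label{t:late}
Let $\gamma<1/\psi<1$ and fix $\delta\in(0,1)$. There is a $\beta_0<1$ such that, for every $\beta\in(\beta_0,1)$, some regular income process and capital share yield at least three equilibria.
\end{theorem}

Theorems~\ref{t:unique} and \ref{t:early}--\ref{t:late} combine into the following characterization.

\begin{corollary}\label{cor:main}
Fix $\psi\ge1$, $\gamma>0$ and $\delta\in(0,1)$. The stationary equilibrium is unique for every discount factor, capital share and regular income process if and only if $\gamma=1/\psi$.
\end{corollary}

\begin{remark}[Scope]
Our constructions use small capital shares and widely dispersed incomes, and we do not arrange for $Q$ to be stochastically monotone. They determine what restrictions on preferences alone can guarantee, and they do not show that a calibrated economy has several equilibria. When $\gamma<1/\psi<1$, we do not identify the exact cutoff in $\beta$, and the reversal that we construct occurs at negative net returns.
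\end{remark}

\appendix

\section{Proof of Propositions~\ref{pr:opt} and \ref{pr:stab}}

\begin{proof}[Proof of Proposition~\ref{pr:opt}]
\emph{Step 1. One iteration.}
Let $v$ be positive, nondecreasing and concave in $a$, and form $H$ from $v$ as in \eqref{eq:HmG}. Then $H$ is positive, nondecreasing and concave in $x$, so $Tv$ has the same properties as $v$. The household maximizes $(1-\beta)u(a-s)+\beta u(H(Rs,z))$. This is the sum of a strictly concave function of consumption and a concave function of saving, and $u'(0)=\infty$. Hence the maximizer is unique, $c>0$, and both $c$ and $s$ are nondecreasing in $a$.

Holding $s$ fixed gives a smooth concave function of $a$ that touches the concave function $Tv$ from below. By \citet[Lemma~1]{bs}, $Tv$ is differentiable with the same derivative, so $\partial_aTv=(1-\beta)(c/Tv)^{\rho-1}$. If $v$ itself satisfies this identity with its own policy, then differentiation gives $H^{\rho-1}\partial_xH=(1-\beta)G$. Thus $G$ is nonincreasing, and the derivative of the objective is a positive multiple of $\beta RG(Rs,z)-(a-s)^{\rho-1}$. This yields \eqref{eq:euler}.

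\emph{Step 2. Existence and uniqueness.}
Put $v_0:=y_-$ and $\bar v:=(1-\beta)a+\beta y_+$. The operator $T$ uses only values at $a\ge y_-$. On that set $v_0\le Tv_0\le T\bar v\le\bar v$, where the last inequality follows from the arithmetic-mean bounds and $\beta R\le1$. Hence $v_n:=T^nv_0\uparrow V^-$ and $T^n\bar v\downarrow V^+$. By concavity the convergence is locally uniform, so both limits solve \eqref{eq:bellman}. Every solution within the stated bounds lies between them.

The plan $c_t=(1-\sigma)(\beta R)^{\psi t}a$ is feasible, so $V^-\ge b(R)a$. Also $V^+\le ay_+/y_-$ for $a\ge y_-$. Therefore $\Lambda:=\sup_{a\ge y_-,z}V^+/V^-$ is finite. Let $c$ be optimal for $V^+$. Since $\partial_aV^+\le V^+/a\le y_+/y_-$, the envelope identity gives $(1-\beta)(c/V^+)^\rho\ge\kappa_0$ for some constant $\kappa_0>0$. Using the same choice under $V^-$ gives
\begin{equation*}
V^-/V^+\ge\big(\kappa_0+(1-\kappa_0)\Lambda^{-\rho}\big)^{1/\rho}\quad\text{if }\rho>0,
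\qquad
V^-/V^+\ge\Lambda^{-\beta}\quad\text{if }\rho=0 .
\end{equation*}
If $\Lambda>1$, either bound strictly exceeds $1/\Lambda$, contradicting the definition of $\Lambda$. So $V:=V^-=V^+$ is the unique solution. It remains within the bounds when $y_\pm$ are relaxed, and hence does not depend on them.

By the maximum theorem, all iterates are continuous in $(a,R,Q)$. Thus $V$ is both an increasing and a decreasing limit of continuous functions, so it is continuous. The maximum theorem then gives continuity of $c$, and pointwise convergence of the policies of $v_n$ to that of $V$. Homogeneity and monotonicity in $R$ pass to the limit. Finally, a concave function that dominates $b(R)a$ on a half-line has slope at least $b(R)$.

\emph{Step 3. Vanishing income.}
As $\epsilon\downarrow0$, $V_\epsilon$ decreases to a limit that is homogeneous in $a$, say $ka$ with $k\ge b(R)$. By Dini's theorem we may pass to the limit in \eqref{eq:bellman}, which gives $k=\max_{s\in[0,1]}W(1-s,kRs)$. Solving this problem shows that its only positive solution is $k=b(R)$. Derivatives of concave functions converge with the functions, so the envelope identity gives $c_\epsilon(a)/a\to(1-\beta)^\psi b(R)^{1-\psi}=1-\sigma$.
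\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:stab}]
Comparison with the constant income $y_+$ gives $b(R)\le\partial_aV\le V/a\le V_{y_+/a}(1)$. By Proposition~\ref{pr:opt}(3) and Dini's theorem, the last term tends to $b(R)$ uniformly on $I$ as $a\to\infty$. By the envelope identity, $Rs(a,z)/a\to R\sigma=(\beta R)^\psi<1$, uniformly in $z$, $Q$ and $R\in I$. Choose $\bar a$ such that $Rs(a,z)+y_+\le a-1$ for all $a\ge\bar a$. Monotonicity of $s$ then gives claim~(1). In particular, every stationary distribution is concentrated on $\XX$.

Under the hypothesis of claim~(2), the given sequence followed by one more shock $\hat z$ sends every state of $\XX$ to $(y(\hat z),\hat z)$. This event has probability bounded away from zero, so Doeblin's theorem gives existence, uniqueness and convergence. If $R_n\to R$, the policies converge uniformly on $\XX$. Every weak limit point of $\mu_{R_n}$ is therefore stationary at $R$ and equals $\mu_R$. Continuity of $S$ follows.
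\end{proof}

\section{Proof of Theorem~\ref{t:unique}}

Write $\omega:=\theta-\rho=1/\psi-\gamma$, so that $|\omega|\le\tau$. Assumption~\ref{a:near} leaves two cases, and we attach constants $(\Gamma,\nu)$ to each:
\begin{equation*}
\text{Case A: }\ 0\le\rho\le\theta,\ \ (\Gamma,\nu):=(1,0);
\qquad
\text{Case B: }\ \theta<0=\rho,\ \ (\Gamma,\nu):=(\gamma,1).
\end{equation*}
In both cases $\gamma\le\Gamma$, and in Case~B we have $\beta\gamma\le1$.

For $n\ge1$, let $c_n$ and $s_n$ be the policies of $v_n=T^nv_0$, and define $H_n,m_n,G_n$ by \eqref{eq:HmG}. Then $c_1=a$, and $v_1=W(a,y_-)$ does not depend on $R$. By Step~1 of the proof of Proposition~\ref{pr:opt}, $c_{n+1}^{\rho-1}\ge\beta RG_n(Rs_{n+1},z)$, with equality if $s_{n+1}>0$.

The weights in $G_n$ satisfy $\EE_z(v_n/H_n)^\omega\le1$. This holds with equality when $\rho=0$, and otherwise follows from Jensen's inequality with exponent $\omega/\theta\in[0,1)$. Consequently, whenever $s:=s_{n+1}(a,z)>0$,
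\begin{equation}\label{eq:minc}
c_{n+1}(a,z)\ge(\beta R)^{-\psi}\min_{\hat z}c_n(Rs+y(\hat z),\hat z).
\end{equation}
Below, a prime denotes an object evaluated at a second return $R'\in(R,1/\beta)$. We put $\lambda:=R'/R$.

\begin{lemma}[Three bounds]\label{lm:bounds}
For all $n\ge1$:
\begin{enumerate}
\item $c_n\ge(1-\beta)a$, or equivalently $\tau s_n\le c_n$.
\item $a\mapsto a^\Gamma m_n(a,z)$ is nondecreasing.
\item $v_n\le v_n'\le\lambda^{1/\tau}v_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim~(1) holds for $n=1$. If it holds for $n$ and $s:=s_{n+1}>0$, then \eqref{eq:minc} gives $c_{n+1}\ge(\beta R)^{-\psi}(1-\beta)Rs=(1-\beta)s/\sigma\ge\tau s$.

For claim~(2), note that $(1-\beta)m_n=v_n^{\theta-1}\partial_av_n$ and
\begin{equation*}
v_{n+1}(a,z)=\sup_{0\le\varsigma<1}W\big((1-\varsigma)a,\;M_zv_n(R\varsigma a+y(\hat z),\hat z)\big).
\end{equation*}
In Case~A, $\log v_n$ is convex in $\log a$ by induction. Indeed, $\log(R\varsigma a+y)$ is convex in $\log a$, and log-convexity is preserved by sums, products, positive powers and suprema. Thus $(1-\beta)am_n=v_n^\theta\cdot(a\,\partial_av_n/v_n)$ is nondecreasing.

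In Case~B, we show by induction that $v_n^\theta$ is a concave nondecreasing function of $\xi:=a^\theta$. The quantity $(R\varsigma a+y)^\theta=(R\varsigma\xi^{1/\theta}+y)^\theta$ is concave and nondecreasing in $\xi$, since it is a CES function with negative exponent. Moreover, $v_{n+1}^\theta$ is the infimum over $\varsigma$ of the geometric means $((1-\varsigma)^\theta\xi)^{1-\beta}(\EE_zv_n^\theta)^\beta$. This completes the induction. The derivative of $v_n^\theta$ with respect to $\xi$ is $(1-\beta)a^\gamma m_n$. It is nonincreasing in $\xi$, and hence nondecreasing in $a$.

The first inequality in claim~(3) is immediate. For the second, suppose first that $k:=1-(\lambda-1)/\tau>0$, and assume inductively that $v_n\ge kv_n'$. At $R$, saving $\lambda s_{n+1}'$ produces the same future cash as saving $s_{n+1}'$ at $R'$. By claim~(1), it leaves consumption $c_{n+1}'-(\lambda-1)s_{n+1}'\ge kc_{n+1}'$. Homogeneity gives $v_{n+1}\ge kv_{n+1}'$. Now apply this bound along $N$ steps of ratio $\lambda^{1/N}$ and let $N\to\infty$.
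\end{proof}

\begin{lemma}[Comparison across returns]\label{lm:compare}
For all $n\ge1$, we have $R's_n'\ge Rs_n$ and $m_n'\ge\lambda^{-\nu}m_n$.
\end{lemma}

\begin{proof}
Both claims hold for $n=1$. Assume that they hold for $n$ and fix $(a,z)$. Omit the subscript $n+1$ from $v,c,s,m$, and put $x:=Rs$ and $x':=R's'$.

\emph{Step 1. Wealth carried forward.}
Recall that $G_n=H_n^{-\omega}\EE_zm_n$. In Case~A, Lemma~\ref{lm:bounds}(3) gives $(H_n'/H_n)^{-\omega}\ge\lambda^{-\omega/\tau}\ge1/\lambda$, while $m_n'\ge m_n$. In Case~B, $(H_n'/H_n)^{-\omega}\ge1$, while $m_n'\ge m_n/\lambda$. Either way, $R'G_n'\ge RG_n$ pointwise. If $x'<x$, then $s>0$ and $c'>c$, but
\begin{equation*}
(c')^{\rho-1}\ge\beta R'G_n'(x',z)\ge\beta R'G_n'(x,z)\ge\beta RG_n(x,z)=c^{\rho-1}.
\end{equation*}
This is a contradiction, so $x'\ge x$.

\emph{Step 2. Marginal values when $c'\le c$.}
Here $m'/m\ge(v'/v)^\omega$. This is at least $1$ in Case~A, and at least $\lambda^{\omega/\tau}\ge1/\lambda$ in Case~B.

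\emph{Step 3. Marginal values when $c'>c$.}
Now $s'<s$, so $0<x\le x'<\lambda x$ and both Euler equations hold with equality. Define
\begin{equation*}
\ell:=\log\lambda,\quad t:=\log\frac{x'}{x}\in[0,\ell),\quad g:=\log\frac{c'}{c}>0,\quad h:=\log\frac{H_n'(x',z)}{H_n(x,z)}.
\end{equation*}
By Lemma~\ref{lm:bounds}(2) and the induction hypothesis, $m_n'(x'+y,\hat z)\ge e^{-\Gamma t-\nu\ell}m_n(x+y,\hat z)$. Dividing the two Euler equations therefore gives
\begin{equation}\label{eq:ratio}
\omega h\ge(1-\rho)g+(1-\nu)\ell-\Gamma t .
\end{equation}
Let $\kappa:=(1-\beta)(c/v)^\rho=c\,\partial_av/v$. Concavity gives $\kappa\le c/a$, so $s/c\le(1-\kappa)/\kappa$. The budget constraint gives $g\le(s-s')/c=(s/c)(1-e^{t-\ell})$. Hence
\begin{equation}\label{eq:budget}
\kappa g\le(1-\kappa)(\ell-t).
\end{equation}
The ratio $v'/v$ is the power mean of order $\rho$ of $e^g$ and $e^h$, with weights $\kappa$ and $1-\kappa$. So $\log(v'/v)\ge\kappa g+(1-\kappa)h$, with equality if $\rho=0$. In both cases this relation may be multiplied by $\omega$. Using \eqref{eq:ratio}, the identity $\omega+\rho-1=-\gamma$, and then \eqref{eq:budget} with $\gamma\le\Gamma$, we obtain
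\begin{align*}
\log\frac{m'}{m}
&\ge\omega\kappa g+(1-\kappa)\omega h-(1-\rho)g\\
&\ge-\gamma\kappa g+(1-\kappa)\big[(1-\nu)\ell-\Gamma t\big]
\ge(1-\kappa)(1-\nu-\Gamma)\ell .
\end{align*}
The last expression is $0$ in Case~A. In Case~B we have $1-\kappa=\beta$, so it equals $-\beta\gamma\ell\ge-\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:unique}]
Letting $n\to\infty$ in Lemma~\ref{lm:compare} proves claim~(1).

\emph{Step 1. Stationary distributions.}
Inequality \eqref{eq:minc} and Lemma~\ref{lm:bounds}(1) also pass to the limit. Fix $z_*\in\ZZ$ and start from $(\bar a,z_*)$. As long as saving is positive, some next shock multiplies consumption by at most $(\beta R)^\psi<1$. Since $c\ge(1-\beta)y_-$, a finite sequence of such shocks ends in zero saving. By monotonicity of $s$, the shock $z_*$ followed by this sequence leads to zero saving from every state in $\XX$. Thus Proposition~\ref{pr:stab}(2) applies.

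\emph{Step 2. At most one equilibrium.}
Run the processes at $R$ and $R'$ from the same state with the same shocks. Claim~(1) and monotonicity of $s$ give $a_t'\ge a_t$ and $R's_t'\ge Rs_t$ for all $t$. Taking expectations and limits gives $R'S(R')\ge RS(R)$, which proves claim~(2). Hence $\Psi(R)=(1-(1-\delta)/R)\,RS(R)/L$ is strictly increasing wherever it is positive, and \eqref{eq:clear} has at most one solution.

\emph{Step 3. Existence.}
The function $\Psi$ is continuous and tends to zero as $R\downarrow1-\delta$. It suffices to show that $S$ is unbounded as $R\uparrow1/\beta$. If it is bounded, then the distributions $\mu_R$ have bounded means and are tight. By continuity of the policy, a weak limit point is a stationary distribution with finite mean at $R=1/\beta$. Consider the associated stationary process.

Since $b(1/\beta)=1-\beta$, Proposition~\ref{pr:opt}(2) gives $c_t\le V_t$. Together with $V_t=W(c_t,H_t)$, this implies $V_t\le H_t\le\EE_tV_{t+1}$. By stationarity both inequalities are equalities almost surely. Because $\theta<1$, it follows that $V_{t+1}=H_t=V_t=c_t$, so consumption is constant over time. Iterating the budget constraint, and noting that $R^{-t}s_t\to0$ in mean, we obtain
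\begin{equation*}
s_0=\sum_{t\ge1}R^{-t}\big(c_0-y(z_t)\big)\quad\text{almost surely.}
\end{equation*}
Thus $\sum_{t\ge1}R^{-t}y(z_t)$ is determined by $(a_0,z_0)$. But a run of $N$ lowest incomes and a run of $N$ highest incomes both have positive conditional probability, and for large $N$ they place this sum in disjoint intervals. This is a contradiction.
\end{proof}

\section{Proof of Proposition~\ref{pr:embed}}\label{s:pf_embed}

For a deterministic income stream that is eventually constant, $u(V)$ is the maximum of $(1-\beta)\sum_t\beta^tu(c_t)$. By the Kuhn--Tucker conditions, a feasible plan that eventually saves nothing is optimal if and only if
\begin{equation}\label{eq:KT}
c_{t+1}\ge(\beta R)^\psi c_t\quad\text{for all $t$, with equality whenever $s_t>0$.}
\end{equation}
In an absorbing state with income $y$, saving is therefore zero when $y\le a\le(\beta R)^{-\psi}y$. At higher cash levels consumption is at least $y$, and it falls by the factor $(\beta R)^\psi$ for as long as saving is positive. Hence, on a compact interval of returns, every career stops saving within a bounded number of periods. In particular, $\Phi$ is finite and continuous.

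\begin{proof}[Proof of Proposition~\ref{pr:embed}]
Let $(\ZZ,Q_0,y)$ be the disjoint union of the careers, with an extra absorbing state added if $y$ would otherwise be constant. Let $\Phi_z$ be lifetime saving when the initial state is $z$. There are a constant $C>0$ and a probability $q$ on $\ZZ$ with full support such that $C\sum_zq(z)\Phi_z$ is as close as we wish to $\Phi$ on $I$. Define
\begin{equation*}
Q_\eta(z,\hat z):=(1-\eta)Q_0(z,\hat z)+\eta\,q(\hat z),\qquad\eta\in(0,1).
\end{equation*}
This process is regular. In each period the state is \emph{redrawn} from $q$ with probability $\eta$, and otherwise it moves according to $Q_0$. Take $\XX$ from Proposition~\ref{pr:stab}(1), which does not depend on $\eta$.

\emph{Step 1. Saving dies out between redraws.}
Choose $\zeta>1$ with $\zeta<(\beta R)^{-\psi}$ on $I$. Let $z$ be absorbing under $Q_0$ and let $y(z)\le a\le\zeta y(z)$. At $\eta=0$ we have $a^{\rho-1}>\beta RG(0,z)$. By continuity this persists for small $\eta$, uniformly on $I$, so saving at these states remains zero.

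At $\eta=0$ there is an $N$ such that every $Q_0$-path starting in $\XX$ is, at date $N$, in an absorbing state $z$ with cash $y(z)$. There are finitely many shock paths of length $N$. Along each of them, cash at date $N$ is continuous in the initial cash, $R$ and $\eta$. For small $\eta$ it therefore lies in $[y(z),\zeta y(z)]$. So after $N$ periods without a redraw, saving is zero, and it stays zero until the next redraw. Repeating one absorbing state $N+1$ times gives the sequence required in Proposition~\ref{pr:stab}(2). Hence the stationary distribution is unique and aggregate saving $S_\eta$ is continuous on $I$.

\emph{Step 2. Aggregate saving.}
In the stationary process, the most recent redraw occurred $j\ge0$ periods ago with probability $\eta(1-\eta)^j$. If $j\ge N$, current saving is zero. If $j<N$, then with conditional probability $(1-\eta)^N$ there was no redraw in the $N$ periods before that one. In that event the household started with cash $y(z)$, where $z\sim q$, and has since moved according to $Q_0$. Saving is bounded by $\bar a$, and the policies converge uniformly as $\eta\downarrow0$. Therefore
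\begin{equation*}
S_\eta(R)/\eta\to\sum_zq(z)\Phi_z(R)\quad\text{uniformly on }I.
\end{equation*}
Fix a small $\eta$ and choose $\alpha$ such that $\alpha/(1-\alpha)=k\eta/(CL)$. By \eqref{eq:clear}, the equilibrium rates in $I$ are the zeros of $(R-1+\delta)\,CS_\eta(R)/\eta-k$.
\end{proof}

\begin{lemma}[One reversal gives three equilibria]\label{lm:three}
Let $1-\delta<R_1<R_2<1/\beta$, and suppose that some career satisfies
\begin{equation}\label{eq:reversal}
(R_1-1+\delta)\Phi(R_1)>(R_2-1+\delta)\Phi(R_2).
\end{equation}
Then some regular income process and capital share yield at least three equilibrium rates, two of which exceed $R_1$.
\end{lemma}

\begin{proof}
Take $k$ strictly between the two sides of \eqref{eq:reversal}. Since $\Phi$ is continuous at $1-\delta$, there is an $R_0\in(1-\delta,R_1)$ with $(R_0-1+\delta)\Phi(R_0)<k$. Choose $R_3\in(R_2,1/\beta)$ and $r\in((\beta R_2)^\psi,(\beta R_3)^\psi)$. By \eqref{eq:KT}, the career with income $1$ followed by constant income $r$ saves nothing for $R\le R_2$ and saves a positive amount at $R_3$. Add a large multiple of its lifetime saving to $\Phi$. Then $(R-1+\delta)\Phi(R)-k$ alternates in sign at $R_0,\dots,R_3$. Apply Proposition~\ref{pr:embed} and the intermediate value theorem.
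\end{proof}

\section{Proof of Theorems~\ref{t:early}--\ref{t:late}}

The \emph{value} of a career is $V(y(o),o)$. To \emph{scale} a career is to multiply all its incomes by a constant. For a career $A$ with initial income $y_A$, let $m_A(a;R)$ denote $m$ at its initial state, and put
\begin{equation*}
f_A(R):=\beta R\,m_A(y_A;R).
\end{equation*}

\subsection{Early Resolution}
The first lemma turns $f_A$ into a threshold for saving, while making the saving done within $A$ negligible.

\begin{lemma}[A rare career]\label{lm:rare}
Let $\theta<\rho$, and fix a career $A$ and a number $p>0$. For large $Y$, there are careers with lifetime saving $\Phi^Y$ such that, as $Y\to\infty$:
\begin{enumerate}
\item $\Phi^Y\to0$ uniformly on every compact subset of $(0,1/\beta)$ on which $pf_A<1$.
\item $\liminf\Phi^Y(R)>0$ at every $R$ with $pf_A(R)>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The initial state $o$ has income $Y$. It leads to $A$ with probability $\pi:=pY^{\rho-1+2(\theta-\rho)}\to0$, and otherwise to an absorbing state with income $Y^2$. Let $x$ be bounded and let $R$ lie in a compact set. For large $Y$, a household that enters the absorbing state with cash $Y^2+x$ saves nothing, so its consumption and value are both asymptotic to $Y^2$. Moreover, $\pi Y^{-2\theta}=pY^{-1-\rho}\to0$ and $\pi\log Y\to0$. Hence $H(x,o)/Y^2\to1$, whatever the sign of $\theta$. The absorbing state contributes $O(Y^{\rho-1})$ to $Y^{1-\rho}G(x,o)$, and so
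\begin{equation*}
Y^{1-\rho}G(x,o)\to p\,m_A(y_A+x;R)\quad\text{uniformly.}
\end{equation*}
In case~(1), \eqref{eq:euler} shows that initial saving is zero for large $Y$. Then $\Phi^Y$ is $\pi$ times the lifetime saving of $A$. In case~(2), choose $s_0>0$ with $\beta Rp\,m_A(y_A+Rs_0;R)>1$. By \eqref{eq:euler}, initial saving exceeds $s_0$ for large $Y$.
\end{proof}

\begin{lemma}[Unbounded sensitivity of value]\label{lm:lever}
Let $\rho>0$, $\theta<\rho$ and $0<R_1<R_2<1/\beta$. Let $\Lambda$ be the supremum, over all careers, of the value at $R_2$ divided by the value at $R_1$. Then $\Lambda=\infty$.
\end{lemma}

\begin{proof}
Fix $N\ge2$. Consider a career with income $1$ at date $0$ and income $\epsilon$ at dates $1,\dots,N-1$. At date $N$, a lottery leads either to an absorbing \emph{poor} state with income $\epsilon$ or to a \emph{prize} career. Put
\begin{equation*}
w_1:=2R_1^N\quad\text{and}\quad w_2:=(1-\beta)^{1/\rho}R_2^N,
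\end{equation*}
and note that $w_2/w_1\to\infty$ as $N\to\infty$. Take $\epsilon\le1$ so small that, at $R_1$, cash in the poor state at date $N$ never exceeds $w_1$. At $R_1$, consumption before date $N$ is at most a constant $C$ that does not depend on the lottery.

Let $h_1$ be the certainty equivalent of the lottery at $R_1$ when the largest feasible amount is carried into it. Let $h_2$ be the certainty equivalent at $R_2$ when $R_2^N$ is carried into it. The values $v_1$ and $v_2$ of the career at the two returns satisfy
\begin{equation}\label{eq:lever}
v_1^\rho\le C^\rho+\beta^Nh_1^\rho\qquad\text{and}\qquad v_2^\rho\ge\beta^Nh_2^\rho .
\end{equation}
Since $(1-\beta)^{1/\rho}a\le V_\epsilon(a)\le a$ for $a\ge\epsilon$, the value of the poor state is at most $w_1$ in $h_1$ and at least $w_2$ in $h_2$.

\emph{Case 1: $\theta=0$.}
Let the prize be the constant income $Y$, received with probability $1/2$. Then $h_1\le\sqrt{w_1(Y+w_1)}$ and $h_2\ge\sqrt{w_2Y}$. Letting $Y\to\infty$ in \eqref{eq:lever} gives $\Lambda\ge\sqrt{w_2/w_1}$. Now let $N\to\infty$.

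\emph{Case 2: $\theta<0$.}
Use the same prize, and give the poor state probability $\pi$. Then $h_1\le\pi^{1/\theta}w_1$ and $\liminf_{Y\to\infty}h_2\ge\pi^{1/\theta}w_2$. As $\pi\downarrow0$ we have $\pi^{1/\theta}\to\infty$, so \eqref{eq:lever} gives $\Lambda\ge w_2/w_1$. Again let $N\to\infty$.

\emph{Case 3: $\theta>0$.}
Suppose that $\Lambda<\infty$, and fix $N$ with $w_2>2\Lambda w_1$. Because $\rho/\theta>1$, there is a $P>0$ such that
\begin{equation*}
C^\rho+\beta^N(P+w_1^\theta)^{\rho/\theta}\le\beta^N\big(P+(2w_1)^\theta\big)^{\rho/\theta}.
\end{equation*}
Take any career, with values $\tilde v_1$ and $\tilde v_2$ at the two returns. Scale it by $Y$ and use it as the prize, with probability $P/(Y\tilde v_1)^\theta$. As $Y\to\infty$, homogeneity and continuity give
\begin{equation*}
\limsup h_1^\theta\le w_1^\theta+P\qquad\text{and}\qquad\liminf h_2^\theta\ge w_2^\theta+P(\tilde v_2/\tilde v_1)^\theta .
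\end{equation*}
Substitute into \eqref{eq:lever}, and let $\tilde v_2/\tilde v_1$ approach $\Lambda$ with $N$ and $P$ fixed. This yields
\begin{equation*}
\Lambda^\theta\ge\frac{w_2^\theta+P\Lambda^\theta}{(2w_1)^\theta+P}>\Lambda^\theta,
\end{equation*}
a contradiction.
\end{proof}

\begin{lemma}[A peak at a given return]\label{lm:peak}
Let $\rho>0$ and $\theta<\rho$. Let $I\subset(0,1/\beta)$ be a compact interval and let $R_*\in J=(r_-,r_+)\subset I$. Some career $A$ satisfies $f_A(R_*)>\max_{I\setminus J}f_A$.
\end{lemma}

\begin{proof}
Put $d:=(\rho-\theta)/\rho>0$, and choose $\epsilon>0$ with $R_*(1+\epsilon)^{-d}>r_-$. By Lemma~\ref{lm:lever}, some career $B$ has a value $v(R)$ satisfying
\begin{equation*}
\beta^{-1}\big[1+\epsilon\,(v(r_+)/v(R_*))^\rho\big]^{-d}<r_- .
\end{equation*}
Let $A$ consist of $n$ periods with income $1$, followed by $B$ scaled by $K$. Here $K$ solves $\beta^nK^\rho v(R_*)^\rho=\epsilon(1-\beta^n)$. Since $K\to\infty$ as $n\to\infty$, we may choose $n$ so that initial consumption in the scaled career is at least $1$ for all $R\in I$.

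By \eqref{eq:euler} and backward induction, the household then saves nothing during the first $n$ periods. Its initial consumption is $1$, and its value satisfies $V^\rho=1-\beta^n+\beta^nK^\rho v(R)^\rho$. Thus, on $I$, $f_A$ is a constant multiple of
\begin{equation*}
R\,\big[1+\epsilon\,(v(R)/v(R_*))^\rho\big]^{-d}.
\end{equation*}
This expression exceeds $r_-$ at $R_*$. It is less than $r_-$ for $R\le r_-$. It is also less than $r_-$ for $R\ge r_+$, because $v$ is nondecreasing and $R<1/\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:early}]
Choose $R_i\in J_i$ for each $i$. Lemma~\ref{lm:peak} supplies a career $A_i$ and a number $p_i$ with $p_if_{A_i}(R_i)>1>p_i\max_{I\setminus J_i}f_{A_i}$. Let $\Phi^Y$ be the sum of the $n$ lifetime saving functions given by Lemma~\ref{lm:rare}. Then $\Phi^Y\to0$ uniformly on the compact set $F:=I\setminus\bigcup_iJ_i$, while $\liminf\Phi^Y(R_i)>0$ for each $i$. For small $k>0$ and large $Y$, the function $(R-1+\delta)\Phi^Y(R)-k$ is therefore negative on $F$ and positive at each $R_i$. The set $F$ contains the endpoints of every $J_i$. Proposition~\ref{pr:embed} and the intermediate value theorem complete the proof.
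\end{proof}

\subsection{Unit Elasticity and Late Resolution}
Under late resolution, a state loses weight when the value of \emph{another} state rises. We shall use careers whose initial state $o$ has income $Y$ and leads to one of two deterministic streams, $A$ and $B$. Note that $G(x,o)$ does not depend on $Y$.

Stream $B$ is built from \emph{blocks} of $D$ periods with incomes $(1,\iota,\dots,\iota)$. Let $\phi(a,R)$ be the maximum of $\sum_{t<D}\beta^tu(c_t)$ within one block, when initial cash is $a$ and nothing is left at the end. For small $\iota$, the solution at $a=1$ is
\begin{equation}\label{eq:block}
c_t=(\beta R)^{\psi t}\,\frac{1+\iota\sum_{0<j<D}R^{-j}}{\sum_{j<D}\sigma^j}>\iota,\qquad 0\le t<D.
\end{equation}
Indeed, this plan satisfies the Euler equation and the present-value budget constraint, and $c_t>\iota$ makes saving positive before the last period. The formula remains valid at $\beta=1$ when $R\le1$.

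\begin{proof}[Proof of Theorem~\ref{t:unit}]
Sufficiency is Theorem~\ref{t:unique}. For necessity, let $\rho=0$ and $|\theta|>\tau$, and fix $1<R_1<R_2<1/\beta$. By Lemma~\ref{lm:three}, it suffices to find careers for which $\Phi(R_2)\to0$ while $\Phi(R_1)$ stays away from zero.

\emph{Case 1: $\theta<-\tau$.}
Let $A$ have income $1$ followed by the constant income $\epsilon$. By Proposition~\ref{pr:opt}(3), as $\epsilon\downarrow0$,
\begin{equation*}
f_A(R)\to\beta R\,b(R)^\theta/(1-\beta)\propto R^{1+\theta/\tau}.
\end{equation*}
The limit is strictly decreasing, so $f_A(R_1)>f_A(R_2)$ for small $\epsilon$. Apply Lemma~\ref{lm:rare} with $1/p$ between these two numbers.

\emph{Case 2: $\theta>\tau$.}
Put $v(a,R):=\exp((1-\beta)\phi(a,R))$. By \eqref{eq:block}, as $\iota\downarrow0$ the ratio $v(1,R_2)/v(1,R_1)$ tends to $R_2/R_1$ raised to the power $(1-\beta)\sum_{t<D}t\beta^t$. This power tends to $1/\tau$ as $D\to\infty$. We may therefore fix $D$ and $\iota$ such that
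\begin{equation}\label{eq:vratio}
R_2\,v(1,R_2)^{-\theta}<R_1\,v(1,R_1)^{-\theta}.
\end{equation}
Let $A$ be the constant income $y_A$. Let $B$ be one block followed by the constant income $Z$, and give $B$ probability $\pi:=Z^{-\theta\beta^D}$. For bounded initial cash $a$ and large $Z$, condition \eqref{eq:KT} shows that nothing is saved at the end of the block. Hence initial consumption $c_B(a,R)$ and lifetime saving in $B$ do not depend on $Z$, and the value of $B$ is $v(a,R)Z^{\beta^D}$. As $Z\to\infty$, $G(x,o)$ therefore converges to
\begin{equation*}
G_\infty(x,R):=\frac{m_A(y_A+x;R)+v(1+x,R)^\theta/c_B(1+x,R)}{V_{y_A}(y_A+x)^\theta+v(1+x,R)^\theta},
\end{equation*}
which is continuous in $x$. At $x=0$ we have $V_{y_A}=y_A$ and $m_A=y_A^{\theta-1}$. So $y_A^{1-\theta}G_\infty(0,R)\to v(1,R)^{-\theta}$ as $y_A\downarrow0$. By \eqref{eq:vratio}, we can fix $y_A$, then $Y$, and then $s_0\in(0,Y)$, such that
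\begin{equation*}
\beta R_2G_\infty(0,R_2)<Y^{-1}\quad\text{and}\quad(Y-s_0)^{-1}<\beta R_1G_\infty(R_1s_0,R_1).
\end{equation*}
For large $Z$, \eqref{eq:euler} shows that initial saving exceeds $s_0$ at $R_1$ and is zero at $R_2$. Thus $\Phi(R_1)\ge s_0$, while $\Phi(R_2)$ is $\pi$ times the lifetime saving in $B$ and tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:late}]
Here $\omega:=\theta-\rho>0$ and $\rho>0$. The argument uses the fact that $n$ blocks scaled by $\epsilon$ generate utility of order $n\epsilon^\rho$, but saving only of order $n\epsilon$.

\emph{Step 1. Choose the block.}
At $\beta=1$, \eqref{eq:block} gives
\begin{equation*}
\lim_{\iota\downarrow0}\phi(1,R)=\Big(\sum_{t<D}R^{t(\psi-1)}\Big)^{1/\psi}.
\end{equation*}
The elasticity of this limit at $R=1$ is $\rho(D-1)/2$. Fix $D$ with $\omega(D-1)/2>1$. We can then choose $1-\delta<R_1<R_2<1$ close to one, and a small $\iota$, such that \eqref{eq:block} holds at both returns for all $\beta\in[1/2,1]$ and
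\begin{equation}\label{eq:phiratio}
R_2\,\phi_2^{-\omega/\rho}<R_1\,\phi_1^{-\omega/\rho},
\end{equation}
where $\phi_i$ is $\phi(1,R_i)$ at $\beta=1$.

\emph{Step 2. Construct the streams.}
Fix $r\in(R_2^\psi,1)$. A \emph{descent} is a run of periods in which income is multiplied by $r$ each period. Let $P>0$ and $y_A,\epsilon\in(0,1)$. Each of the following streams has probability $1/2$.
\begin{itemize}
\item Stream $A$ has income $y_A$ for one period, followed by a descent from $1$.
\item Stream $B$ begins with a descent from $1$, which ends with its first income of at most $\epsilon\iota$. Then come $n:=\lceil P\epsilon^{-\rho}\rceil$ blocks scaled by $\epsilon$, followed by a descent from $\epsilon$.
\end{itemize}
In each stream the last descent stops at its first income $y$ with $y^\rho\le(1-\beta)^2$, and income is constant thereafter.

Suppose that the household enters a stream with additional cash $x\ge0$ so small that $y_A+x\le1$ and $R_2^\psi(1+x)\le r$. At $R_1$ and $R_2$, it is then optimal to save nothing outside the blocks and to follow \eqref{eq:block}, scaled by $\epsilon$, within each block. To verify \eqref{eq:KT}, note that $r>(\beta R)^\psi$, and that consumption within a block is decreasing and lies in $(\epsilon\iota,\epsilon]$. For $x=0$, lifetime saving is zero in $A$ and at most $D^2n\epsilon$ in $B$. This bound does not depend on $\beta$, and it tends to zero with $\epsilon$ because $\rho<1$.

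\emph{Step 3. Pass to the limit.}
Let first $\beta\uparrow1$ and then $\epsilon\downarrow0$, and put $U_0:=1/(1-r^\rho)$. The constant tails contribute at most $1-\beta$ to $V^\rho/(1-\beta)=\sum_t\beta^tc_t^\rho$. At $R_i$, this sum therefore converges in the two streams to
\begin{equation*}
U_A:=(y_A+x)^\rho+U_0\qquad\text{and}\qquad U_B:=(1+x)^\rho-1+U_0+P\phi_i .
\end{equation*}
The weights in $G$ depend only on the ratio of the two values. Hence $G(x,o)$ converges to
\begin{equation*}
G_\infty(x,R_i):=\frac{U_A^{\omega/\rho}(y_A+x)^{\rho-1}+U_B^{\omega/\rho}(1+x)^{\rho-1}}{2\big[(U_A^{\theta/\rho}+U_B^{\theta/\rho})/2\big]^{\omega/\theta}},
\end{equation*}
which is continuous in $x$. Letting $y_A\downarrow0$ and then $P\to\infty$, we find that $G_\infty(0,R_2)/G_\infty(0,R_1)\to(\phi_1/\phi_2)^{\omega/\rho}$. By \eqref{eq:phiratio}, we can fix $P$, then $y_A$, then $Y$, and then a small $s_0\in(0,Y)$, such that
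\begin{equation*}
R_2G_\infty(0,R_2)<Y^{\rho-1}\quad\text{and}\quad(Y-s_0)^{\rho-1}<R_1G_\infty(R_1s_0,R_1).
\end{equation*}

\emph{Step 4. Conclude.}
For each sufficiently small $\epsilon$ and all $\beta$ close enough to one, \eqref{eq:euler} shows that initial saving exceeds $s_0$ at $R_1$ and is zero at $R_2$. Thus $\Phi(R_1)\ge s_0$ and $\Phi(R_2)\le D^2n\epsilon$. Fix such an $\epsilon$ with $(R_2-1+\delta)D^2n\epsilon<(R_1-1+\delta)s_0$. Then \eqref{eq:reversal} holds for every $\beta$ above some $\beta_0<1$, and Lemma~\ref{lm:three} completes the proof.
\end{proof}

\end{document}
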